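\documentclass[aps,prd,nofootinbib,floatfix,amsmath,amssymb]{revtex4}
\newcommand{\slsh}[1]{\not\!#1}

\begin{document}

\title{CP violating effects in the electron dipole moment induced by
$ZZ\gamma$, $Z\gamma\gamma$ and $ZZZ$ couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the one-loop electric dipole moment (EDM) of a light fermion
induced by the five CP-violating dimension-8 operators used in collider
studies of neutral triple gauge couplings. The result is gauge independent
and is given in closed form in terms of the on-shell couplings. For one
coupling at a time, a new physics scale of at least 1 TeV, and barring
cancellations against other operators, the present limit on the electron EDM
implies $|h_1^\gamma|<3.2\times10^{-6}$, $|h_1^Z|<7.9\times10^{-7}$,
$|f_4^\gamma|<2.8\times10^{-6}$ and $|f_4^Z|<1.5\times10^{-6}$ at the $90\%$
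confidence level. These indirect bounds are about two orders of magnitude
stronger than the LHC limits. Those on $h_1^{\gamma,Z}$ are five to six
orders of magnitude stronger than the sensitivity estimated for the decay
$Z\to\mu^+\mu^-\gamma$.
\end{abstract}

\maketitle

Neutral triple gauge couplings (NTGC) vanish at tree level in the Standard
Model (SM) and first appear at dimension 8 in its effective field theory
\cite{HAG,GLR,LAR,DEG}. Their CP-violating part has been constrained in
$Z\gamma$ and $ZZ$ production at the LHC \cite{ATL,CMS,NEW}. Projections
exist for the high-luminosity LHC \cite{BIE} and for $e^+e^-\to Z\gamma$
\cite{EHX} and $e^+e^-\to ZZ$ \cite{JAH}. CP-odd correlations in
$Z\to\mu^+\mu^-\gamma$ were proposed in Ref.~\cite{BER}, and P\'erez and
Ram\'\i rez-Zavaleta \cite{PRZ} estimated that they would reach
$|h_1^{\gamma,Z}|<0.92$ at the $90\%$ confidence level (CL) with
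500 fb$^{-1}$.

In this paper we bound the same couplings with the electric dipole moment
(EDM) of the electron. The relevant diagram is a triangle, in which the
external photon enters the anomalous vertex and the other two bosons attach
to the fermion line. The vertices are odd under C and even under P, and the
axial couplings of the fermion supply the parity violation that an EDM
requires. This mechanism is known from studies of T-odd, P-even interactions
\cite{TOPE}, and EDMs have long been used to bound the $WW\gamma$ vertex
\cite{QUE}. Its application to NTGC goes back to Larios {\it et al.}
\cite{LAR}, who concluded, with the data of the year 2000, that no sizable
effect is expected if the new physics decouples. More recently, Jahedi
\cite{JAH} anticipated limits of order $10^{-3}$ TeV$^{-4}$ on three of the
Wilson coefficients by carrying over a limit on a different, fermionic
operator. To our knowledge, the complete one-loop result for the operators
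now used at colliders has not been given.\footnote{The one-loop running of
two-fermion dimension-8 operators has been studied in a reduced basis
\cite{BCR}. We have not attempted the change of basis needed to compare our
logarithms with that work.} We derive it here. It includes a $W$ loop that
is required by $SU(2)_L\times U(1)_Y$ invariance and cannot be seen in the
neutral vertices alone. This loop dominates the bound on $h_1^Z$, and it makes
the EDM sensitive to the $ZZZ$ coupling.

We assume that CP violation comes from $\mathcal L=\sum_iC_i\mathcal O_i$,
with real coefficients $C_i$ of mass dimension $-4$ and
\begin{eqnarray}
\mathcal O_{BB}&=&B_{\mu\nu}B^{\mu}{}_{\rho}\,S^{\nu\rho}[J],\qquad
\mathcal O_{WW}=\tfrac14W^a_{\mu\nu}W^{a\mu}{}_{\rho}\,S^{\nu\rho}[J],\qquad
\mathcal O_{BW}=\tfrac12B_{\mu\nu}W^{a\mu}{}_{\rho}\,S^{\nu\rho}[J^a],
\nonumber\\
\mathcal O_{\pm}&=&g^{-1}B_{\mu\nu}W^{a\mu}{}_{\rho}
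\left(-D^\rho j^{a\nu}\pm D^\nu j^{a\rho}\right).\label{ops}
\end{eqnarray}
Here $J_\mu=iH^\dagger D_\mu H+{\rm h.c.}$,
$J^a_\mu=iH^\dagger\tau^aD_\mu H+{\rm h.c.}$,
$j^a_\mu=D^\rho W^a_{\rho\mu}$ and
$S_{\nu\rho}[J]=D_\nu J_\rho+D_\rho J_\nu$. Since
$iH^\dagger\tau^a\{D_\nu,D_\rho\}H+{\rm h.c.}=S_{\nu\rho}[J^a]$, and
likewise without $\tau^a$, the first three are the CP-odd operators of
Degrande \cite{DEG}. The last two are the pure gauge operators of Ellis, He
and Xiao \cite{EHX}. Our conventions are
$D_\mu=\partial_\mu-igW^a_\mu\tau^a/2-ig'YB_\mu$, $W^3=sA+cZ$, $B=cA-sZ$,
$s=\sin\theta_W$, $c=\cos\theta_W$, $g_Z=g/c=e/(sc)$ and $m_Z=g_Zv/2$.

In the unitary gauge, to lowest order in the fields, $J=-g_Zv^2Z/2$,
$J^3=g_Zv^2Z/2$ and $J^{1,2}=gv^2W^{1,2}/2$. All five operators therefore
start at cubic order, and no cubic term contains the Higgs boson. The first
three give
\begin{equation}\label{cubic}
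\mathcal L_3=-\frac{g_Zv^2}{2}\left[\kappa_\gamma F_{\mu\nu}F^\mu{}_\rho
+\kappa_ZF_{\mu\nu}Z^\mu{}_\rho+\kappa_0Z_{\mu\nu}Z^\mu{}_\rho\right]
S^{\nu\rho}[Z]
+\frac{cgv^2}{4}C_{BW}\sum_{i=1,2}F_{\mu\nu}W^{i\mu}{}_\rho S^{\nu\rho}[W^i]
+\dots,
\end{equation}
where the dots stand for $WWZ$ terms and
\begin{eqnarray}
\kappa_\gamma&=&c^2C_{BB}-\tfrac12scC_{BW}+\tfrac14s^2C_{WW},\nonumber\\
\kappa_Z&=&-2scC_{BB}-\tfrac12(c^2-s^2)C_{BW}+\tfrac12scC_{WW},\nonumber\\
\kappa_0&=&s^2C_{BB}+\tfrac12scC_{BW}+\tfrac14c^2C_{WW}.\label{kappa}
\end{eqnarray}

At colliders two of the bosons are real and the third, $V=\gamma,Z$, couples
to a conserved current. The CP-odd vertices are then those of
\begin{equation}\label{onshell}
\mathcal L_N=\frac{e}{m_Z^2}\sum_V\left[-h_1^V j^V_\mu F^{\mu\nu}Z_\nu
+f_4^Vj^V_\mu Z^{\mu\nu}Z_\nu
+\frac{h_2^V}{2m_Z^2}F_{\mu\nu}Z^\mu{}_\rho\Box V^{\nu\rho}\right],
\end{equation}
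with $j^V_\mu=\partial^\rho V_{\rho\mu}$. The couplings $h_1^V$ and $f_4^V$
are the standard ones \cite{GLR}. The couplings $h_2^Z\equiv h_2$ and
$h_2^\gamma=(s/c)h_2$ are those of Ref.~\cite{EHX}. They differ from the
conventional $h_2^V$ of Ref.~\cite{HAG}, which we do not consider. The LHC
limits at $95\%$ CL are about $3.7\times10^{-4}$ on $h_1^\gamma$ and
$3.2\times10^{-4}$ on $h_1^Z$,\footnote{Ref.~\cite{ATL} quotes these for the
CP-even $h_3^V$ and notes that the sensitivity to $h_1^V$ is nearly
identical.} and $(6$--$8)\times10^{-4}$ on $f_4^V$ \cite{ATL,CMS}. Later
analyses \cite{NEW} and the high-luminosity projections \cite{BIE} remain
above $10^{-4}$.

To relate the two descriptions we use the Bianchi identity and integrate by
parts. For abelian field strengths $X$, $Y$ and any vector $U$,
\begin{equation}\label{bianchi}
X_{\mu\nu}Y^\mu{}_\rho S^{\nu\rho}[U]\simeq
\left(j^X_\mu Y^{\mu\nu}+j^Y_\mu X^{\mu\nu}\right)U_\nu
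+\tfrac12X_{\mu\nu}Y^{\mu\nu}\,\partial\cdot U .
\end{equation}
With $U=Z$ the last term does not contribute to the collider vertices, and
the others bring Eq.~(\ref{cubic}) to the form (\ref{onshell}). With $U=j^3$
we find for the neutral cubic terms
$g\mathcal O_-\simeq-j^\gamma_\mu(sF+cZ)^{\mu\nu}j^Z_\nu$, where
$j^Z=-m_Z^2Z$ for a real $Z$. Directly from Eq.~(\ref{ops}),
$g\mathcal O_+=F_{\mu\nu}Z^\mu{}_\rho\Box(sF+cZ)^{\nu\rho}$. Defining
$\lambda=v^2m_Z^2/(sc)$, we obtain\footnote{For the first three operators,
$h_1^V$ agrees with Ref.~\cite{EHX} up to an overall sign. For
$\mathcal O_\pm$ our vertices are half as large in magnitude as those printed
there. This does not affect comparisons made in terms of the couplings.}
\begin{equation}\label{map}
h_1^\gamma=\lambda\Big(\kappa_\gamma-\frac{s}{4c}C_-\Big),\quad
h_1^Z=\frac\lambda2\kappa_Z,\quad
h_2=\frac\lambda2C_+,\quad
f_4^\gamma=\lambda\Big(\frac{C_-}{4}-\frac{\kappa_Z}{2}\Big),\quad
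f_4^Z=-\lambda\kappa_0 .
\end{equation}
This map is invertible. In particular, Eq.~(\ref{kappa}) gives
$C_{BW}=-4sc(\kappa_\gamma-\kappa_0)-2(c^2-s^2)\kappa_Z$, so that
\begin{equation}\label{cbw}
\lambda C_{BW}=-4\left[sc(h_1^\gamma+f_4^Z)+c^2h_1^Z+s^2f_4^\gamma\right].
\end{equation}
The $WW\gamma$ vertex in Eq.~(\ref{cubic}) is thus fixed by the neutral
couplings.

We define the EDM by
$\mathcal L=-\frac i2d_f\bar\psi\sigma^{\mu\nu}\gamma_5\psi F_{\mu\nu}$ and
work to first order in the $C_i$ and in the mass $m_f$, for $f=e,u,d$. The
only one-loop diagrams besides the triangles are reducible ones, in which the
photon mixes with another boson. Mixing with a vector multiplies the vector
and axial currents, and mixing with a scalar vanishes for a transverse
photon, so neither gives a dipole. Every cubic term contains the external
photon through $F_{\mu\nu}$. To first order in its momentum we may therefore
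take $F_{\mu\nu}$ constant. The vertex then acts as a two-point insertion
$X_\alpha(-k)M^{\alpha\beta}Y_\beta(k)$ between the two virtual bosons.

Let $w^\beta=k_\mu F^{\mu\beta}$. A term
$\eta F_{\mu\nu}X^\mu{}_\rho S^{\nu\rho}[Y]$ gives
\begin{equation}\label{M}
M^{\alpha\beta}=\eta\left(-k^2F^{\alpha\beta}+k^\alpha w^\beta
+w^\alpha k^\beta\right),\qquad
k_\alpha M^{\alpha\beta}=0,\qquad
M^{\alpha\beta}k_\beta=2\eta k^2w^\alpha .
\end{equation}
Eq.~(\ref{cubic}) contains three insertions of this type:
\begin{equation}\label{eta}
\eta_{\gamma Z}=-g_Zv^2\kappa_\gamma,\qquad
\eta_{ZZ}=-\tfrac12g_Zv^2\kappa_Z,\qquad
\eta_{WW}=\tfrac14cgv^2C_{BW}.
\end{equation}
In $\mathcal O_\pm$ only the transverse parts of the virtual fields appear,
and $j^a=-k^2W^a_T$. If the external photon is taken from $B$, the insertion
is proportional to $W^a_{T\alpha}F^{\alpha\beta}W^a_{T\beta}$ and vanishes by
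antisymmetry. If it is taken from $W^3$, the insertion is
$\pm(s/g)k^4B_{T\alpha}F^{\alpha\beta}W^3_{T\beta}
=\pm(s/g)k^4A_{T\alpha}F^{\alpha\beta}Z_{T\beta}$. These two operators thus
contribute only to the $\gamma Z$ loop, with
\begin{equation}\label{Mprime}
M^{\alpha\beta}=\eta'\left[k^4F^{\alpha\beta}
-k^2(k^\alpha w^\beta-w^\alpha k^\beta)\right],\qquad
\eta'=\frac sg(C_+-C_-).
\end{equation}

In all cases $k_\alpha M^{\alpha\beta}=0$. The correction to the propagator
is therefore $-iK^{\alpha\beta}$, with
\begin{equation}\label{K}
K^{\alpha\beta}=\frac{M^{\alpha\beta}-M^{\alpha\rho}k_\rho k^\beta/m_Y^2}
{(k^2-m_X^2)(k^2-m_Y^2)}\equiv K_0F^{\alpha\beta}
+K_1(k^\alpha w^\beta+w^\alpha k^\beta)
+K_2(k^\alpha w^\beta-w^\alpha k^\beta).
\end{equation}
Write the fermion couplings as
$\Gamma_X^\alpha=\gamma^\alpha(g_V^X-g_A^X\gamma_5)$ and set
$r_\pm=g_V^Xg_A^Y\pm g_A^Xg_V^Y$. The matrix element $\Delta$ of the induced
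Lagrangian between spinors of momentum $p$ is
\begin{equation}\label{loop}
i\Delta=-\int\!\frac{d^Dk}{(2\pi)^D}\,
\frac{K_{\alpha\beta}}{\ell^2-m'^2}\;
\bar u\left[\Gamma_X^\alpha(\slsh\ell+m')\Gamma_Y^\beta
+\Gamma_Y^\beta(\slsh\ell+m')\Gamma_X^\alpha\right]u ,
\end{equation}
where $\ell=p-k$, $D=4-2\epsilon$ and $m'$ is the mass of the internal
fermion. This also holds for $X=Y$, where the two orderings are the two
contractions. No Dirac trace occurs, and we take $\gamma_5$ anticommuting.
The part of the bracket without $\gamma_5$ drops out, because
$K^\alpha{}_\alpha=0$ and $p_\mu F^{\mu\nu}\bar u\gamma_\nu u=0$. The rest is
\begin{equation}\label{dirac}
-2r_+\left(\ell^\alpha\gamma^\beta+\ell^\beta\gamma^\alpha
-g^{\alpha\beta}\slsh\ell\right)\gamma_5
-m'r_-[\gamma^\alpha,\gamma^\beta]\gamma_5 .
\end{equation}
Since $r_-=0$ for $X=Y$, we may set $m'=m_f$ in the second term. We expand to
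first order in $p$ and average over the directions of $k$, which gives
\begin{equation}
\frac{(\ell\cdot k)\slsh w+(\ell\cdot w)\slsh k}{k^2-2p\cdot k}
\;\to\;-\frac2Dp_\mu F^{\mu\nu}\gamma_\nu,\qquad
k^\alpha w^\beta-w^\alpha k^\beta\;\to\;\frac2Dk^2F^{\alpha\beta}.
\end{equation}
Let $E=-\frac i2\bar u\sigma^{\mu\nu}\gamma_5uF_{\mu\nu}$. Then
$\bar u[\gamma^\alpha,\gamma^\beta]\gamma_5uF_{\alpha\beta}=4E$. The Dirac
equation and
$[\slsh p,\sigma^{\mu\nu}]F_{\mu\nu}=4ip_\mu F^{\mu\nu}\gamma_\nu$ give
$p_\mu F^{\mu\nu}\bar u\gamma_\nu\gamma_5u=m_fE$. Hence $\Delta=d_fE$, with
\begin{equation}\label{master}
d_f=im_f\int\!\frac{d^Dk}{(2\pi)^D}\left[\frac8Dr_+K_1
-4r_-\left(\frac{K_0}{k^2}+\frac2DK_2\right)\right].
\end{equation}

Scaleless integrals vanish; with $m_f$ retained they are of relative order
$m_f^2/m_Z^2$. The only integral needed is then
\begin{equation}
i\int\!\frac{d^Dk}{(2\pi)^D}\frac1{k^2-m_V^2}
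=-\frac{m_V^2}{16\pi^2}\left(\frac1{\bar\epsilon}+L_V+1\right),\qquad
L_V=\ln\frac{\mu^2}{m_V^2}.
\end{equation}
For the $\gamma Z$ loop, Eqs.~(\ref{M}) and (\ref{Mprime}) give
\begin{equation}
K_0=\frac{\eta'k^2-\eta_{\gamma Z}}{k^2-m_Z^2},\qquad
K_1=-\frac{\eta_{\gamma Z}}{m_Z^2k^2},\qquad
K_2=\frac{\eta_{\gamma Z}/m_Z^2-\eta'}{k^2-m_Z^2}.
\end{equation}
For $X=Y=Z$ or $W^i$ we need only $K_1=-\eta/[m_X^2(k^2-m_X^2)]$. Using
$1-2/D\simeq\frac12(1-\epsilon/2)$ and $4/D\simeq1+\epsilon/2$, and
subtracting the poles in the $\overline{\rm MS}$ scheme, we find
\begin{equation}\label{pieces}
d_f^{\gamma Z}=\frac{m_f}{8\pi^2}\,r_-\left(m_Z^2\eta'-\eta_{\gamma Z}\right)
\left(L_Z+\tfrac12\right),\qquad
d_f^{XX}=\frac{m_f}{8\pi^2}\,r_+\eta_{XX}\left(L_X+\tfrac32\right).
\end{equation}
The $Z$ couplings are $g_V^Z=g_Z(T_3/2-Q_fs^2)$ and $g_A^Z=g_ZT_3/2$, and
$Q_fT_3=|Q_f|/2$. Thus $r_-=eg_Z|Q_f|/4$ for the $\gamma Z$ loop,
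$r_+=g_Z^2(1-4|Q_f|s^2)/8$ for the $ZZ$ loop, and $r_+=g^2/4$ for the sum of
the $W^1$ and $W^2$ loops. Inserting Eqs.~(\ref{eta}), (\ref{map}) and
(\ref{cbw}), we arrive at our main result,
\begin{eqnarray}
d_f=\frac{e\,m_f}{16\pi^2v^2}&\Big\{&
|Q_f|\left(2sc\,h_1^\gamma+s^2h_2\right)\left(L_Z+\tfrac12\right)
-\left(1-4|Q_f|s^2\right)h_1^Z\left(L_Z+\tfrac32\right)\nonumber\\
&&-\,2c^4\left[sc(h_1^\gamma+f_4^Z)+c^2h_1^Z+s^2f_4^\gamma\right]
\left(L_W+\tfrac32\right)\Big\}.\label{main}
\end{eqnarray}
The three terms come from the $\gamma Z$, $ZZ$ and $WW$ loops, in that order.

Eq.~(\ref{main}) does not depend on the gauge. In an $R_\xi$ gauge the
condition $k_\alpha M^{\alpha\beta}=0$ removes $\xi$ from the $X$ line. The
Goldstone boson $G$ enters the cubic vertex only through
$\hat Y=Y-\partial G/m_Y$, and the propagator of $\hat Y$ is the unitary one
for every $\xi$. The couplings of $Y$ and $G$ to the fermion equal that of
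$\hat Y$ plus terms proportional to the Dirac equation. These terms vanish on
the external spinors or cancel the internal fermion propagator. In the second
case the integrand is $M^{\alpha\beta}k_\beta$ times a function of $k^2$,
which is odd in $k$ and integrates to zero.

The $W$ equation of motion provides a check that involves all three loops. It
reads $j^a=-g(J^a/2+J_L^a)$, with $J_L^a$ the fermionic isospin current, and
it implies
\begin{equation}\label{eom}
\mathcal O_-=\mathcal O_{BW}+\mathcal O_C,\qquad
\mathcal O_C=B_{\mu\nu}W^{a\mu}{}_\rho S^{\nu\rho}[J_L^a].
\end{equation}
The contact operator $\mathcal O_C$ is covered by Eq.~(\ref{master}), with
$K^{\alpha\beta}=M^{\alpha\beta}/(k^2-m_X^2)$ and with $J_L^a$ in place of the
current of $Y$. Each boson $X$ contributes
$-\eta\,m_fm_X^2[2r_+(L_X+\frac32)+4r_-(L_X+1)]/(16\pi^2)$. For the $W$ we have
$\eta=c$, $r_+=g/4$ and $r_-=0$, which cancels the $W$ loop of
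$\mathcal O_{BW}$ exactly. For the $Z$ we have $\eta=c^2-s^2$,
$r_+=g_Z(1-2|Q_f|s^2)/8$ and $r_-=-g_Z|Q_f|s^2/4$. In units of
$e|Q_f|m_fm_Z^2(L_Z+\frac12)/(16\pi^2)$, its sum with the $ZZ$ loop of
$\mathcal O_{BW}$ is $(c^2-s^2)s/(2c)$, while the $\gamma Z$ loop of
$\mathcal O_{BW}$ is $-sc$. The total is $-s/(2c)$. This is the value that
Eq.~(\ref{pieces}) gives directly for $\mathcal O_-$, including the finite
part.

The poles that we subtracted renormalize a local dipole operator, whose
coefficient $d_f^0(\mu)$ must be added to Eq.~(\ref{main}). The logarithms
are a prediction of the effective theory, but $d_f^0$ at the new physics scale
$\Lambda$ is not. As is usual for EDM bounds, we assume that it does not cancel
the loop, and we set $d_e^0(\Lambda)=0$. We take $\Lambda=1$ TeV,
$s^2=0.2312$, $v=246.22$ GeV, $m_Z=91.19$ GeV and $m_W=80.37$ GeV. Then
$L_Z=4.79$, $L_W=5.04$, $\lambda=1.196\times10^{-3}$ TeV$^4$ and
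$m_e/(16\pi^2v^2)=1.053\times10^{-24}$ cm. The experimental limit
$|d_e|<4.1\times10^{-30}\,e$ cm at $90\%$ CL \cite{JILA} becomes
\begin{equation}\label{bound}
\left|1.20\,h_1^\gamma-6.42\,h_1^Z+1.22\,h_2-1.79\,f_4^\gamma
-3.26\,f_4^Z\right|<3.9\times10^{-6}.
\end{equation}
If only the scheme-independent logarithms are kept, the five coefficients are
$1.53$, $-4.94$, $1.11$, $-1.38$ and $-2.51$. Columns (a) and (b) of
Table~\ref{TAB} give the limits for these two prescriptions, both for one
coupling at a time and for one operator at a time. All of them become stronger
if $\Lambda$ is raised. Taking the weaker of the two in each case, we obtain
\begin{eqnarray}
&&|h_1^\gamma|<3.2\times10^{-6},\qquad|h_1^Z|<7.9\times10^{-7},\qquad
|h_2|<3.5\times10^{-6},\nonumber\\
&&|f_4^\gamma|<2.8\times10^{-6},\qquad|f_4^Z|<1.5\times10^{-6}.\label{limits}
\end{eqnarray}
Two-loop corrections are not included. The $ZZ$ loop is suppressed by
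$1-4s^2$, so without the $W$ loop the bound on $h_1^Z$ would be about
fourteen times weaker. The estimate of Ref.~\cite{JAH} turns out to be right for
$C_{BB}$, but too strong by factors of 3--5 for $C_{BW}$ and about 16 for
$C_{WW}$.

\begin{table}
\caption{\label{TAB}Upper limits at $90\%$ CL from the electron EDM for
$\Lambda=1$ TeV: (a) Eq.~(\ref{main}); (b) its logarithms only; (c) the
traceless operators described in the text. The last column gives the end
closer to zero of the $95\%$ CL intervals of Refs.~\cite{ATL,CMS}. The $C_i$
are in TeV$^{-4}$. The entry with an asterisk results from an accidental
cancellation and is only indicative.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & (a) & (b) & (c) & LHC\\ \hline
$|h_1^\gamma|$ & $3.2\times10^{-6}$ & $2.6\times10^{-6}$ & $1.4\times10^{-6}$ & $3.7\times10^{-4}$\\
$|h_1^Z|$ & $6.1\times10^{-7}$ & $7.9\times10^{-7}$ & $1.2\times10^{-6}$ & $3.2\times10^{-4}$\\
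$|h_2|$ & $3.2\times10^{-6}$ & $3.5\times10^{-6}$ & $3.2\times10^{-6}$ & \\
$|f_4^\gamma|$ & $2.2\times10^{-6}$ & $2.8\times10^{-6}$ & $4.4\times10^{-6}$ & $7.1\times10^{-4}$\\
$|f_4^Z|$ & $1.2\times10^{-6}$ & $1.5\times10^{-6}$ & $2.4\times10^{-6}$ & $6.0\times10^{-4}$\\ \hline
$|C_{BB}|$ & $9.0\times10^{-4}$ & $1.0\times10^{-3}$ & $9.2\times10^{-4}$ & $0.24$\\
$|C_{BW}|$ & $3.1\times10^{-3}$ & $4.7\times10^{-3}$ & $6\times10^{-2}\,{}^*$ & $0.64$\\
$|C_{WW}|$ & $1.6\times10^{-2}$ & $1.7\times10^{-2}$ & $1.4\times10^{-2}$ & $1.2$\\
$|C_\pm|$ & $5.3\times10^{-3}$ & $5.9\times10^{-3}$ & $5.3\times10^{-3}$ & \\
\end{tabular}
\end{ruledtabular}
\end{table}

These bounds have two further limitations. First, a loop probes the vertices
off shell, so Eq.~(\ref{main}) refers to the operators (\ref{ops}). Other
dimension-8 operators, such as $B_{\mu\nu}B^{\mu\nu}\partial\cdot J$ and
$B_{\mu\nu}W^{a\mu\nu}D\cdot J^a$, leave Eq.~(\ref{onshell}) unchanged but add
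a multiple of $w^\alpha k^\beta$ to $M^{\alpha\beta}$. In the $\gamma Z$ loop
this adds a term proportional to $w^\alpha k^\beta/k^2$ to $K^{\alpha\beta}$.
Its integral is scaleless, so the first term of Eq.~(\ref{main}) is
unaffected, but the other two are rescaled. As an illustration, replace each
product $X_{\mu\nu}Y^\mu{}_\rho$ in Eq.~(\ref{ops}) by its traceless part.
This adds $-\eta w^\alpha k^\beta$ to Eq.~(\ref{M}) and halves the $ZZ$ and
$WW$ terms. Column (c) shows that the five couplings then remain below
$5\times10^{-6}$, although the loops nearly cancel for $C_{BW}$ alone.

Second, Eq.~(\ref{bound}) constrains a single linear combination of the
couplings. Quark EDMs can add only one more. Indeed, by Eq.~(\ref{main}),
$d_f/m_f$ is of the form $a+b|Q_f|$, which at the electroweak scale implies
\begin{equation}
\frac{d_e}{m_e}-2\frac{d_u}{m_u}+\frac{d_d}{m_d}=0 .
\end{equation}
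Three directions in the space of the five couplings therefore escape all
light-fermion EDMs at one loop. If $C_\pm=0$, so that $h_2=0$ and
$f_4^\gamma=-h_1^Z$, exactly one remains. Keeping the logarithms with
$L_W\simeq L_Z$, it is $h_1^\gamma:h_1^Z:f_4^Z\simeq-1.1:1:-2.2$. Collider
measurements remain necessary along such directions.

We can now return to $Z\to\mu^+\mu^-\gamma$. By the photon equation of motion,
$h_1^\gamma$ is equivalent in this decay to the contact coupling of
Ref.~\cite{BER} with $|\hat f_{1\mu}|=sc|h_1^\gamma|/2$. That work finds
$\delta\hat f_{1\mu}=0.195$ for $10^4$ radiative events and the optimal
observable, which translates into $\delta h_1^\gamma=0.93\,(10^4/N)^{1/2}$ for
$N$ events. A one standard deviation effect at the limit (\ref{limits}) would
require $N\simeq8\times10^{14}$. For $e^+e^-\to Z\gamma$ with unpolarized beams
and 5 ab$^{-1}$, the projected $2\sigma$ reach on $(h_1^\gamma,h_1^Z)$ is
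$(3.9,3.1)\times10^{-4}$ at 250 GeV and $(2.4,1.7)\times10^{-6}$ at 3 TeV
\cite{EHX}. The reach on $h_2$ is $4.7\times10^{-6}$ at 1 TeV and
$1.7\times10^{-7}$ at 3 TeV.

In conclusion, the CP-violating NTGC generated by the operators (\ref{ops})
induce the fermion EDM given in Eq.~(\ref{main}). In the absence of
cancellations, existing data bound each of the five couplings at the level of
a few times $10^{-6}$ or better. For $h_1^V$ and $f_4^V$ this is about two
orders of magnitude beyond the LHC, and for $h_1^V$ it is comparable to the
reach of a 3 TeV lepton collider. A signal in one of these couplings near the
present LHC limits would require a cancellation in the electron EDM at the
percent level. The bounds scale linearly with the EDM limit, which ACME III
aims to improve by a factor of ten \cite{ACME}.

All calculations in this work were done analytically. The numbers in
Table~\ref{TAB} follow from Eqs.~(\ref{kappa}), (\ref{map}) and (\ref{main})
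with the inputs stated above, and the collider figures are taken from the
cited references.

\begin{thebibliography}{99}

\bibitem{HAG} K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa,
Nucl. Phys. B {\bf 282}, 253 (1987).

\bibitem{GLR} G. J. Gounaris, J. Layssac and F. M. Renard,
Phys. Rev. D {\bf 61}, 073013 (2000).

\bibitem{LAR} F. Larios, M. A. P\'erez, G. Tavares-Velasco and J. J. Toscano,
Phys. Rev. D {\bf 63}, 113014 (2001), hep-ph/0012180.

\bibitem{DEG} C. Degrande, JHEP {\bf 02}, 101 (2014), arXiv:1308.6323.

\bibitem{ATL} ATLAS Collaboration, JHEP {\bf 12}, 010 (2018),
arXiv:1810.04995.

\bibitem{CMS} CMS Collaboration, Eur. Phys. J. C {\bf 81}, 200 (2021),
arXiv:2009.01186.

\bibitem{NEW} ATLAS Collaboration, arXiv:2511.15569; CMS Collaboration,
arXiv:2512.08582 and arXiv:2601.14102.

\bibitem{BIE} A. Biek\"otter, P. Gregg, F. Krauss and M. Sch\"onherr,
Phys. Lett. B {\bf 817}, 136311 (2021), arXiv:2102.01115.

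\bibitem{EHX} J. Ellis, H.-J. He and R.-Q. Xiao,
Sci. China Phys. Mech. Astron. {\bf 68}, 121062 (2025), arXiv:2504.13135.

\bibitem{JAH} S. Jahedi, arXiv:2305.11266.

\bibitem{BER} D. Bru\ss, O. Nachtmann and P. Overmann,
Eur. Phys. J. C {\bf 1}, 191 (1998), hep-ph/9703216.

\bibitem{PRZ} M. A. P\'erez and F. Ram\'\i rez-Zavaleta,
Phys. Lett. B {\bf 609}, 68 (2005), hep-ph/0410212.

\bibitem{TOPE} R. S. Conti and I. B. Khriplovich,
Phys. Rev. Lett. {\bf 68}, 3262 (1992); A. Kurylov, G. C. McLaughlin and
M. J. Ramsey-Musolf, Phys. Rev. D {\bf 63}, 076007 (2001), hep-ph/0011185.

\bibitem{QUE} W. J. Marciano and A. Queijeiro,
Phys. Rev. D {\bf 33}, 3449 (1986).

\bibitem{BCR} S. Das Bakshi, M. Chala and Z. Ren, arXiv:2606.19202.

\bibitem{JILA} T. S. Roussy {\it et al.}, Science {\bf 381}, 46 (2023).

\bibitem{ACME} S. Liu {\it et al.}, arXiv:2608.11439.

\end{thebibliography}

\end{document}
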